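\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\ch}{\mathsf{ch}\,}
\newcommand{\supp}{\mathsf{supp}\,}
\newcommand{\rad}{\mathsf{rad}\,}

\begin{document}

\title{\textbf{On $\tau$-tilting finiteness of the Ariki--Koike algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $\tau$-tilting finite Ariki--Koike algebras of level at least three, in every characteristic and for all invertible parameters with $q\neq\pm1$.
\end{abstract}

\section{Introduction}
We work over an algebraically closed field $\F$ of any characteristic. Algebras and modules are finite-dimensional unless we say otherwise.

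The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} leads to a finiteness condition which is weaker than representation-finiteness. An algebra is \emph{$\tau$-tilting finite} if it has finitely many basic support $\tau$-tilting modules. By Demonet, Iyama and Jasso \cite{DIJ}, it is equivalent to have finitely many bricks, and the condition is also known as Schurian-finiteness.

Wang \cite{W} studied this condition for Schur algebras, and the classification was finished in \cite{AW}. His method has two halves. Finiteness is proved by dividing out the central elements of the radical, following \cite{EJR}, until a small algebra is left. Infiniteness is proved by finding a Euclidean subquiver, most often a square, which requires no knowledge of the relations. Ariki, Lyle and Speyer \cite{ALS} found such subquivers through graded decomposition numbers, and so classified the Schurian-finite blocks of Hecke algebras of type $A$ in quantum characteristic at least $3$. Together with Wang, they went on to type $B$ in \cite{ALSW}.

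These are the levels $1$ and $2$ of a larger family. Let $q\in\F^\times$ and let $Q=\{Q_1,\dots,Q_\ell\}$ be a multiset in $\F^\times$. The \emph{Ariki--Koike algebra} $H_n(Q)$ of level $\ell$ \cite{AK} is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$ and
\[
(T_0-Q_1)\cdots(T_0-Q_\ell)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geqslant1).
\]
We always assume $q\neq\pm1$, so that the order $e$ of $q$ satisfies $3\leqslant e\leqslant\infty$. The representation type of the blocks is studied in \cite{ASW}. As far as we know, the $\tau$-tilting finite algebras $H_n(Q)$ have not been determined in any level $\ell\geqslant3$. We determine them in all these levels.

A new difficulty is that the square may be missing from the quiver. For instance, $H_4(\{1,1,q,q\})$ has a $\tau$-tilting infinite block with only three simple modules. We therefore look for the square in a deformation. This gives two rules which hold for blocks of any size. Here $R^\Lambda(\beta)$ is the block of residue content $\beta$, and the weight $\Lambda$ records the parameters (see Subsection \ref{sub-KLR}).

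\begin{theorem}[Theorem \ref{sum}]
Let $R^{\Lambda'}(\beta')$ and $R^{\Lambda''}(\beta'')$ be non-zero blocks. The block $R^{\Lambda'+\Lambda''}(\beta'+\beta'')$ is $\tau$-tilting infinite if one of them is $\tau$-tilting infinite, or if both have at least two simple modules.
\end{theorem}

To state the classification, we attach a number $\nu$ to three kinds of multisets:
\[
\nu(\{u\})=e,\qquad \nu(\{u,u\})=4,\qquad \nu(\{u,uq^\kappa\})=\kappa+1\quad(0<\kappa<e).
\]
Let $N(Q)\in\mathbb N\cup\{\infty\}$ be the least of the values which the following table gives for the sub-multisets of $Q$.
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|l|l|}
\hline
Row & Sub-multiset of $Q$ & Value\\ \hline
1 & $\{u,uq^\kappa\}$, $0<\kappa<e$ & $2\kappa+4$, and also $e$ if $e\geqslant4$\\ \hline
2 & $\{u,u\}$ & $\min\{9,e+1\}$\\ \hline
3 & $\{u,u,uq^{\pm\kappa}\}$, $1<\kappa<e$ & $\kappa+3$\\ \hline
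4 & $\{u,uq^{\iota},uq^\kappa\}$, $0<\iota<\kappa<e$ & $\kappa+1$\\ \hline
5 & $Q'\sqcup Q''$, both of the three kinds above & $\nu(Q')+\nu(Q'')$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[Theorem \ref{finite} and Theorem \ref{infinite}]\label{main}
Let $\ell\geqslant3$. Then $H_n(Q)$ is $\tau$-tilting finite if and only if $n<N(Q)$.
\end{theorem}

In particular, the answer depends only on $e$ and on the relative positions of the parameters, and not on the characteristic. The case of equal parameters reads as follows.

\begin{corollary}
Let $Q_1=\dots=Q_\ell$. If $\ell=3$, then $H_n(Q)$ is $\tau$-tilting finite if and only if $n\leqslant\min\{8,e\}$. If $\ell\geqslant4$, the condition is $n\leqslant\min\{7,e\}$.
\end{corollary}

Section \ref{sec-pre} collects the background, proves the reduction theorems and explains how we find squares. Section \ref{sec-fin} treats $n<N(Q)$, and Section \ref{sec-inf} treats $n\geqslant N(Q)$. Some of the level two blocks that we meet also lie within the scope of \cite{ALSW}, but our proofs do not use that paper.

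\section{Preliminaries}\label{sec-pre}
\subsection{$\tau$-tilting theory}
A \emph{brick} is a module $M$ with $\End(M)=\F$. A complex of projectives $X=(P^{-1}\to P^0)$ is \emph{presilting} if $\Hom(X,X[1])=0$ in the homotopy category. We view $\theta\in K_0(\mathsf{proj}\,A)$ as a linear form on $K_0(\mathsf{mod}\,A)$. A non-zero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(M')<0$ for all submodules $0\neq M'\subsetneq M$.

\begin{proposition}[\cite{AIR,As,BST,DIJ}]\label{tau}
Let $A$ be an algebra.
\begin{enumerate}
\item[(1)] $A$ is $\tau$-tilting finite if and only if it has finitely many bricks, if and only if it has finitely many indecomposable presilting complexes. This property passes to quotients and to idempotent truncations.
\item[(2)] A presilting complex is determined by its class $[P^0]-[P^{-1}]$. If it is minimal, then $P^0$ and $P^{-1}$ have no common non-zero summand.
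\item[(3)] If $A$ is $\tau$-tilting finite, every $\theta\in K_0(\mathsf{proj}\,A)$ is the class of a presilting complex.
\item[(4)] If $\theta$ is the class of a presilting complex, there are finitely many $\theta$-stable modules.
\end{enumerate}
\end{proposition}

The central reduction of \cite{EJR} and its variant for local algebras (cf.\ \cite{AH}) take the following form for bricks.

\begin{lemma}\label{central}
A nilpotent central element of $A$ annihilates every brick. If $L$ is a local algebra, then $\rad L$ annihilates every brick over $A\otimes L$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, suppose that $s\geqslant1$ is maximal with $(\rad L)^sM\neq0$. The action of $(\rad L)^s$ on $M$ commutes with $A$ and with $L$. Hence $M$ has a non-zero nilpotent endomorphism.
\end{proof}

\subsection{The Ariki--Koike algebra and the quiver Hecke algebra}\label{sub-KLR}
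Consider the quiver with vertex set $\F^\times$ and arrows $i\to qi$. Its components are cycles of length $e$, or lines if $e=\infty$. Inside one component we write $j$ for the vertex $uq^j$, and for $e<\infty$ we put $\delta=\alpha_0+\dots+\alpha_{e-1}$. Let $\Lambda=\sum_t\Lambda_{Q_t}$. For $\beta=\sum\beta_i\alpha_i$, let $|\beta|=\sum\beta_i$ and let $R^\Lambda(\beta)$ be the cyclotomic quiver Hecke algebra.

By \cite{BK1,DM,LM}, the blocks of $H_n(Q)$ are, up to Morita equivalence, the non-zero $R^\Lambda(\beta)$ with $|\beta|=n$. Such a block depends only on the parameters in $\supp\beta$. It is Morita equivalent to the tensor product of the blocks given by the connected components of $\supp\beta$. If $\supp\beta$ is connected and is not a full cycle, then $R^\Lambda(\beta)$ is also a block for $e=\infty$.

We use the diagrams of \cite{KL}. There are idempotents $1_w$ for the words $w$ of content $\beta$, dots $y_t$ of degree $2$, and crossings. A crossing has degree $-2$, $1$ or $0$ according as its two colors are equal, adjacent or neither. A double crossing of adjacent colors equals $\pm(y_t-y_{t+1})$. The cyclotomic relation gives:
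\begin{equation}\label{cyc}
\begin{aligned}
&1_{(i,\dots)}=0 &&\text{if } i\notin Q,\\
&y_11_{(i,\dots)}=0\ \text{ and }\ 1_{(i,i,\dots)}=0 &&\text{if $i$ occurs once in }Q.
\end{aligned}
\end{equation}
Reflection of diagrams is a graded anti-involution, and the arrows of the Gabriel quiver come in opposite pairs. Let $Z$ be the central subalgebra formed by the polynomials in the dots which are symmetric in each color. It is local.

A word with divided powers $v=(i_1^{(k_1)},\dots,i_r^{(k_r)})$ defines a projective module $P_v$. We call each $i_t^{(k_t)}$ a \emph{batch}. We say that some projectives \emph{generate} if every simple module is a quotient of one of them. The following facts are standard.
\begin{enumerate}
\item[(A)] \cite{Ar,BK2} The rule $[P_v]\mapsto f_{i_r}^{(k_r)}\cdots f_{i_1}^{(k_1)}v_\Lambda$ identifies the rational Grothendieck group of projectives with the weight space $V(\Lambda)_{\Lambda-\beta}$. In particular, projectives whose classes span this space generate.
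\item[(B)] \cite{BK2} Say that a multipartition $\lambda$ \emph{admits} $v$ if it has a standard tableau whose residue sequence is the word underlying $v$. This is equivalent to $\Hom(P_v,S^\lambda)\neq0$ for the Specht module $S^\lambda$. Moreover, $\Hom(P_v,P_{v'})\neq0$ if and only if some $\lambda$ admits both $v$ and $v'$.
\item[(C)] \cite{KL} The space $\Hom(P_v,P_{v'})$ is spanned by diagrams which split the batches of $v$ into bundles, permute the bundles and merge them into the batches of $v'$. Each bundle carries a symmetric polynomial in its dots. One reduced diagram is needed for each double coset, and another choice changes it only by terms with fewer crossings. We shift gradings so that splitting or merging a batch $i^{(2)}$ has degree $-1$.
\item[(D)] \cite{CR} Suppose that $\langle\Lambda-\beta,h_j\rangle=-k<0$ and $\Lambda-\beta-\alpha_j$ is not a weight of $V(\Lambda)$. Then $R^\Lambda(\beta)$ is Morita equivalent to $R^\Lambda(\beta-k\alpha_j)$.
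\end{enumerate}

Suppose that each color forms a single batch of $v$. Then $P_v$ depends only on the acyclic orientation of $\supp\beta$ in which each edge points to the color that comes later. By \eqref{cyc}, $P_v=0$ unless all sources lie in $Q$. For two such words, (C) gives $\Hom(P_v,P_{v'})=Zg$ with a single diagram $g$. If all $\beta_i\leqslant1$, the degree of $g$ is the number of edges on which the two orientations differ.

The \emph{character} of a module is $\ch M=\sum_w(\dim1_wM)\,w$. Fix a finite set of letters containing those under discussion, and let $i_1,\dots,i_L$ run through this set $n$ times. For $a\in\mathbb N^L$, put $w(a)=i_L^{a_L}\cdots i_1^{a_1}$. For a non-zero combination $x$ of words with non-negative coefficients, let $s(x)$ be the lexicographically largest $a$ such that $w(a)$ occurs in $x$. Write $xy$ for the shuffle product. The word $w(a)$ occurs in $xy$ exactly when $a=a'+a''$, with $w(a')$ occurring in $x$ and $w(a'')$ in $y$. Hence
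\begin{equation}\label{val}
s(xy)=s(x)+s(y).
\end{equation}
For a simple module $D$, the vector $s(\ch D)$ is its string parameter in the crystal, so it determines $D$ \cite[\S3.2]{KL}.

\subsection{Reduction theorems}
Every algebra degenerates to a local one, so $\tau$-tilting finiteness does not pass to deformations in general. It does control the part of a deformation which is seen by the Grothendieck group. The proof uses the lifting of rigid complexes, an idea due to Rickard \cite{Ri}.

Let $\mathcal O$ be a complete discrete valuation ring with residue field $\F$, and let $K$ be an algebraic closure of its fraction field. Let $\mathcal B$ be an $\mathcal O$-algebra which is free of finite rank. Put $B=\mathcal B\otimes\F$, and let $C$ be a quotient of $\mathcal B\otimes K$. The decomposition map $d\colon K_0(\mathsf{mod}\,C)\to K_0(\mathsf{mod}\,B)$ is the transpose of the map which lifts a projective to $\mathcal B$ and then tensors with $C$.

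\begin{lemma}\label{deform}
Suppose that $B$ is $\tau$-tilting finite.
\begin{enumerate}
\item[(1)] For each $\theta\in K_0(\mathsf{proj}\,B)$, there are finitely many $(\theta\circ d)$-stable $C$-modules.
\item[(2)] If $d$ is injective, then $C$ is $\tau$-tilting finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a presilting complex over $B$, and lift it to $\widetilde X=(P^{-1}\to P^0)$ over $\mathcal B$. The map
\[
\End(P^{-1})\oplus\End(P^0)\longrightarrow\Hom(P^{-1},P^0)
\]
given by the differential is onto modulo the maximal ideal of $\mathcal O$. It is therefore onto, and it stays onto after tensoring with $C$. So $X_C=C\otimes_{\mathcal B}\widetilde X$ is presilting, with class $[X]\circ d$. Now (1) follows from Proposition \ref{tau}(3) and (4).

For (2), let $Y$ be an indecomposable presilting complex over $C$. A positive multiple $k[Y]$ has the form $\theta\circ d$, and so equals $[X_C]$ for some presilting $X$. Thus $Y^{\oplus k}\simeq X_C$. It follows that $Y$ is a summand of $X'_C$ for one of the finitely many indecomposable presilting complexes $X'$ over $B$.
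\end{proof}

The square in the next proof is the usual one in the quiver of a tensor product; compare \cite{AH,Ko}.

\begin{theorem}\label{sum}
Let $B'=R^{\Lambda'}(\beta')$ and $B''=R^{\Lambda''}(\beta'')$ be non-zero. Then $B=R^{\Lambda'+\Lambda''}(\beta'+\beta'')$ is $\tau$-tilting infinite in each of the following cases.
\begin{enumerate}
\item[(1)] $B'$ is $\tau$-tilting infinite.
\item[(2)] Both $B'$ and $B''$ have at least two simple modules.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q'$ and $Q''$ be the two multisets of parameters. Take the Ariki--Koike algebra over $\mathcal O=\F[[t]]$ with parameters $Q'\sqcup(1+t)Q''$, and let $\mathcal B$ be the lift of its block $B$. Over $K$, the two groups of parameters lie in different $q$-orbits. By \cite{DM}, the generic fiber has a block Morita equivalent to $B'\otimes B''\otimes K$, and $S^{\lambda'}\boxtimes S^{\lambda''}$ corresponds to $S^{(\lambda',\lambda'')}$. The character of $S^{(\lambda',\lambda'')}$ over $\F$ is the shuffle product of those of $S^{\lambda'}$ and $S^{\lambda''}$. Since Specht modules span the Grothendieck groups, we obtain
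\[
\ch d[M'\boxtimes M'']=(\ch M')(\ch M'').
\]
In particular, this block is a factor of $\mathcal B\otimes K$.

(1) Replace $B''$ by one of its simple quotient algebras, and call the resulting quotient of the block $C$. It is Morita equivalent to $B'\otimes K$, so it is $\tau$-tilting infinite. By \eqref{val}, the images under $d$ of the simple $C$-modules have distinct values of $s$. Hence $d$ is injective, and Lemma \ref{deform}(2) applies.

(2) Let $C$ be the whole block. Choose distinct simple $B'$-modules $D'_1,D'_2$ joined by arrows, with characters $x_1,x_2$ such that $s(x_1)>s(x_2)$. Choose $D''_1,D''_2$ and $z_1,z_2$ for $B''$ in the same way. The four modules $D'_i\boxtimes D''_j$ form a square in the quiver of $C$. Orient it with sources $(1,1),(2,2)$ and sinks $(1,2),(2,1)$. The path algebra of this square is a quotient of the basic algebra of $C$.

The form $\theta_a(M)=\dim1_{w(a)}M$ is the class of a projective $B$-module. Put $a_0=s(x_2z_2)$ and $a_1=s(x_1z_1)$. By \eqref{val}, both $s(x_1z_2)$ and $s(x_2z_1)$ lie strictly between $a_0$ and $a_1$. Consider
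\[
\theta=\varepsilon\,\theta_{a_0}-\sum_{a>a_0}\theta_a+c\,\theta_{a_1}.
\]
For a small rational $\varepsilon>0$, we have $\theta(x_2z_2)>0$, $\theta(x_1z_2)<0$ and $\theta(x_2z_1)<0$, and these three numbers have negative sum. They do not depend on $c$, so we may choose $c$ such that the four values $\theta(x_iz_j)$ have sum zero. Then $\theta$ is positive at both sources and negative at both sinks.

Consequently, every representation of the square with dimension vector $(1,1,1,1)$ and all arrows non-zero is $(\theta\circ d)$-stable. There are infinitely many of them. After clearing denominators, Lemma \ref{deform}(1) applies.
\end{proof}

\begin{corollary}\label{extra}
If $Q'\subsetneq Q$ and $H_m(Q')$ is $\tau$-tilting infinite, then so is $H_n(Q)$ for every $n\geqslant m$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{sum}(1) with any block of $H_{n-m}(Q\setminus Q')$.
\end{proof}

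\subsection{Strategy on $\tau$-tilting infinite blocks}
Let $P_1,\dots,P_m$ be graded projectives, where $m\in\{4,6\}$. Assume that $\End(\bigoplus P_i)$ is non-negatively graded with degree zero part $\F^m$. Assume also that there are non-zero maps of degree one, in both directions, between cyclically consecutive $P_i$. These maps are arrows of the quiver. Thus the path algebra of an alternating $m$-cycle is a quotient of $\End(\bigoplus P_i)$, and the block is $\tau$-tilting infinite. This is the argument of \cite{W,ALS}. We produce such cycles in two ways.

\begin{lemma}\label{square1}
Let $\lambda$ be a multipartition of content $\beta$, where all $\beta_i\leqslant1$. Orient every edge of $\supp\beta$ which joins two neighboring nodes of $\lambda$ away from the corner of their component. Suppose that exactly two edges remain, and that all four ways of orienting them are acyclic. Then $R^\Lambda(\beta)$ is $\tau$-tilting infinite.
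\end{lemma}
\begin{proof}
The multipartition $\lambda$ admits the words of all four orientations. By (B), the spaces $\Hom(P_v,P_{v'})=Zg$ between them are non-zero. The degree of $g$ counts reversed edges, so we have a square.
\end{proof}

\begin{lemma}\label{square2}
Let $\beta=2\alpha_0+\gamma$, where $\gamma_0=0$, $\gamma_{1}=\gamma_{-1}=1$ and all $\gamma_i\leqslant1$. Let $w$ and $w'$ be words of content $\gamma$ which differ by exchanging two consecutive letters of adjacent colors. Suppose that some multipartition admits $(0,w',0)$ together with $(0^{(2)},w)$ or $(w,0^{(2)})$. Then $R^\Lambda(\beta)$ is $\tau$-tilting infinite.
\end{lemma}
\begin{proof}
We treat $(0^{(2)},w)$, as the other case is the same. Put $A_w=P_{(0^{(2)},w)}$ and $C_w=P_{(0,w,0)}$. The diagram $A_w\to C_w$ splits one batch and carries a $0$-strand across the colors $1$ and $-1$, so it has degree $2-1=1$. The diagram $C_w\to C_w$ which exchanges the two $0$-strands has degree $4-2=2$. Passing from $w$ to $w'$ adds one to each degree. By (C), the endomorphism algebra of $A_w\oplus A_{w'}\oplus C_{w'}\oplus C_w$ is non-negatively graded, and only the four identities have degree zero.

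The space $\Hom(A_w,C_{w'})$ is non-zero by (B), and it is spanned by a single diagram with dots. This diagram factors through $C_w$ and also through $A_{w'}$, each time as a product of two maps of degree one. Hence all four sides of the square are non-zero.
\end{proof}

\section{$\tau$-tilting finite Ariki--Koike algebras}\label{sec-fin}
\subsection{Some $\tau$-tilting finite blocks}
Our blocks become very small once the center is divided out.

\begin{lemma}\label{thin}
Let $P_1,\dots,P_r$ generate $R^\Lambda(\beta)$, and suppose that $\Hom(P_i,P_j)=Zg_{ij}$ for all $i,j$, with $g_{ii}=1$. The block is $\tau$-tilting finite in each of the following cases.
\begin{enumerate}
\item[(1)] $r\leqslant3$.
\item[(2)] The indices are the vertices of a Dynkin diagram, the maps along its edges have positive degree, and every $g_{ij}$ is, up to sign, their composite along the path from $i$ to $j$.
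\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the quotient of $\End(\bigoplus P_i)$ by the ideal generated by $\rad Z$. By Lemma \ref{central}, it is enough to consider $E$.

In case (2), $E$ is generated by the double of the Dynkin diagram, and all $2$-cycles vanish. It is thus a quotient of a preprojective algebra of Dynkin type, which is $\tau$-tilting finite \cite{Mi}.

In case (1), each $P_i$ is zero or indecomposable, and we discard zeros and repetitions. All $\Hom$-spaces between indecomposable projective $E$-modules have dimension at most one. A map between two projectives without a common summand is then a representation of a bipartite quiver with at most three vertices and no multiple arrows. By Proposition \ref{tau}(2), there are finitely many indecomposable presilting complexes.
\end{proof}

\begin{proposition}\label{list}
The block $R^\Lambda(\beta)$ is $\tau$-tilting finite in the following cases.
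\begin{enumerate}
\item[(1)] $e=\infty$, $\Lambda=a\Lambda_0+b\Lambda_\kappa$ with $\kappa\geqslant1$, and $\beta=\eta$ or $\eta+\alpha_0$, where $\eta=\alpha_0+\dots+\alpha_\kappa$.
\item[(2)] $\beta=\delta$, and either $\Lambda=a\Lambda_0$, or $e=3$ and $\Lambda=a\Lambda_0+b\Lambda_1$.
\item[(3)] $e=\infty$, $\Lambda=a\Lambda_0+\Lambda_1$, and $\beta=k\alpha_0+m\alpha_1$ with $k,m\geqslant1$, or $\beta=2\alpha_0+2\alpha_1+\alpha_2$.
\item[(4)] $e=\infty$, $\Lambda=a\Lambda_0+\Lambda_1$, and $\beta=\alpha_{-1}+k\alpha_0+m\alpha_1$, where $a\geqslant k$ and $(k,m)$ is one of $(2,1)$, $(3,1)$, $(2,2)$.
\item[(5)] $e=3$, $\Lambda=\Lambda_0+\Lambda_1$ and $\beta=\delta+\alpha_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) and (2). The words with one batch for each color generate. For $\eta+\alpha_0$, this follows from (A) and the Serre relation $f_0f_1f_0=f_0^{(2)}f_1+f_1f_0^{(2)}$. We only keep the orientations whose sources lie in $Q$. In (1), and in (2) with $\Lambda=a\Lambda_0$, such an orientation is determined by its unique sink, and we order them by the position of the sink. In the last case they are given by
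\[
(0,2,1),\quad(0,1,2),\quad(1,0,2),\quad(1,2,0).
\]
In each case we obtain a line along which no edge of $\supp\beta$ is reversed twice. So Lemma \ref{thin}(2) applies, with a diagram of type $A$.

For the other cases we need to control words in which a color is split. We use two observations.
\begin{itemize}
\item[(i)] Let a word begin with a single strand of a color $i$ which occurs once in $Q$. Its first dot is zero. A diagram which brings another $i$-strand to the first position can be drawn through a word $(i,i,\dots)$. By \eqref{cyc} and (C), we may omit it from the spanning set.
\item[(ii)] Let a word begin with $(0,-1)$, where $-1\notin Q$ and $\beta_{-1}=1$. The first crossing factors through $1_{(-1,\dots)}=0$. Hence $y_1=y_2$, which is central. We may also omit every diagram which carries the first strand across the second.
\end{itemize}
In every word below, each color forms one batch, except possibly for the first strand, and then (i) or (ii) applies. So the symmetric polynomials of every batch come from $Z$, and only one double coset is left between any two of the words. Therefore $\Hom(P_v,P_{v'})=Zg$ throughout, and $g=1$ if $v=v'$.

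(3) Let $\supp\beta=[0,r]$. The monomials along a reduced word for the longest element of the Weyl group span the negative part of the enveloping algebra. Hence $V(\Lambda)_{\Lambda-\beta}$ is spanned by vectors $f_r^{(c_r)}\cdots f_0^{(c_0)}v$, where $v$ is obtained from $v_\Lambda$ by applying $f_1,\dots,f_r$. These $v$ span the natural representation, so we may take $v=f_s\cdots f_1v_\Lambda$ with $0\leqslant s\leqslant r$. We get the generating words
\[
(0^{(k)},1^{(m)}),\qquad(1,0^{(k)},1^{(m-1)})
\]
in the first case, and
\[
(0^{(2)},1^{(2)},2),\qquad(1,0^{(2)},1,2),\qquad(1,2,0^{(2)},1)
\]
in the second. Now use Lemma \ref{thin}(1).

(4) Put $\ell=a+1$. The number of simple modules is the multiplicity of the weight $(\ell-1,\ell+1-k,1+k-m,m)$ in the $\mathfrak{gl}_4$-module of highest weight $(\ell,\ell,1,0)$. By the branching rule, it is the sum of the multiplicities of $(\ell+1-k,1+k-m,m)$ in the $\mathfrak{gl}_3$-modules $(\ell,2,0)$ and $(\ell,1,1)$. This weight has an entry $1$, so the sum is at most $2+1$. Consider
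\[
v_1=(0^{(k)},1^{(m)},-1),\quad v_2=(1,0^{(k)},1^{(m-1)},-1),\quad v_3=(0,-1,1^{(m)},0^{(k-1)}).
\]
Since $a\geqslant k$, each of them is admitted by some multipartition. So the $P_{v_i}$ are non-zero, and they are indecomposable because $Z$ is local. The word $v_3$ is admitted by a multipartition with a component $(2,2)$, and such a multipartition admits neither $v_1$ nor $v_2$. The word $v_1$ is admitted by a multipartition whose component of charge $1$ is empty, and this does not admit $v_2$. Thus the three projectives are pairwise non-isomorphic, and they generate. Use Lemma \ref{thin}(1) again.

(5) By the Serre relations and \eqref{cyc}, the words
\[
v_0=(0,1,2,0),\quad v_1=(0,2,1,0),\quad v_2=(1,0^{(2)},2),\quad v_3=(1,2,0^{(2)})
\]
generate. The diagrams between $v_0$ and the other three words have degree one. The composites $v_2\to v_0\to v_1$ and $v_3\to v_0\to v_1$ are reduced, so they are the generating diagrams.

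In the composite $v_2\to v_0\to v_3$, the first $0$-strand crosses the $1$-strand twice. This gives the difference of their dots, up to sign. Merging the two $0$-strands applies a divided difference operator, which turns this factor into $\pm1$. What remains is the crossing of the $2$-strand with the batch $0^{(2)}$, and this is the generator $v_2\to v_3$. The opposite composites follow by reflection. Hence Lemma \ref{thin}(2) applies, with a diagram of type $D_4$.
\end{proof}

Blocks with equal parameters can be traded for smaller blocks with two adjacent parameters. The next lemma is an instance of Rouquier's description of isotypic categorifications \cite{Ro}.

\begin{lemma}\label{strip}
Let $e=\infty$, $\Lambda=a\Lambda_0$ and $R^\Lambda(\beta)\neq0$. Suppose that $\supp\beta=[p,r]$ with $r\geqslant1$. Put
\[
m=\beta_r,\qquad\gamma=\beta-m(\alpha_0+\dots+\alpha_r),\qquad\Lambda'=m\Lambda_{-1}+(a-m)\Lambda_0.
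\]
If $R^{\Lambda'}(\gamma)$ is $\tau$-tilting finite, then so is $R^\Lambda(\beta)$.
\end{lemma}
\begin{proof}
Let $u=(0^{(m)},1^{(m)},\dots,r^{(m)})$ and $L=\End(P_u)$. This algebra is generated by central elements of positive degree, so it is local. A multipartition of content $\beta-\gamma$ consists of $m$ rows of length $r+1$. Hence every non-zero word idempotent of this content ends with the letter $r$.

Consider $V(\Lambda)$ for the colors $[p,r]$. Its highest weight is rectangular. By the branching rule, the weight spaces in which $f_r$ has been applied $m$ times form an irreducible module for the colors $[p,r-1]$, with highest weight vector $[P_u]$. So the projectives $P_{(u,w)}$ generate, where $w$ runs through the words of content $\gamma$. Let $E$ be the endomorphism algebra of their sum.

Suppose that a diagram moves some strands out of the initial part $u$. These strands have colors less than $r$, because $\gamma_r=0$. We may first move them to the right end of the initial part, and the resulting idempotent is zero. Thus $E$ is a quotient of $L\otimes R(\gamma)$, where $R(\gamma)$ is the quiver Hecke algebra without the cyclotomic relation.

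For $j<r$, put $k=\langle\Lambda-\beta+\gamma,h_j\rangle=\langle\Lambda',h_j\rangle$. No word of content $\beta-\gamma$ ending in $j$ survives, so \cite[Theorem 5.2]{KK} shows that $\End(P_{(u,j)})$ is free over $L$ on $1,y,\dots,y^{k-1}$. Here $y$ is the last dot. By degree, $y^k$ vanishes modulo $\rad L$. Therefore $E/(\rad L)E$ is a quotient of $R^{\Lambda'}(\gamma)$, and we conclude by Lemma \ref{central}.
\end{proof}

\begin{lemma}\label{connected}
Let $|\beta|<N(Q)$. Among the tensor factors of $R^\Lambda(\beta)$ given by the components of $\supp\beta$, at most one has more than one simple module.
\end{lemma}
\begin{proof}
Let $\beta'$ have connected support, and let its block have at least two simple modules. We claim that the parameters in $\supp\beta'$ contain a multiset $Q'$ with $\nu(Q')\leqslant|\beta'|$. The lemma then follows from Row 5.

If the support is a full cycle, take $Q'=\{u\}$. If it is an interval containing two distinct parameters, take those two. Otherwise we may assume $e=\infty$ and $\Lambda=a\Lambda_0$. All weight multiplicities are at most one if $a=1$, and so are those with $|\beta'|\leqslant3$ for any $a$. Hence $Q'=\{u,u\}$ will do.
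\end{proof}

By Lemmas \ref{central} and \ref{connected}, it is enough to treat blocks with connected support.

\subsection{The case $e=\infty$}
\begin{proposition}\label{linear}
Let $e=\infty$ and let $\ell$ be arbitrary. If $n=|\beta|<N(Q)$, then $R^\Lambda(\beta)$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
We use induction on $n$, for all $Q$ at once. We may assume that the block is non-zero, that $\supp\beta=[p,r]$ contains all the parameters, and that (D) does not apply. For $p-1\leqslant j\leqslant r$, put
\[
c_j=\#\{t\mid Q_t\text{ lies at a vertex}>j\}+\beta_j-\beta_{j+1}.
\]
Then $\langle\Lambda-\beta,h_j\rangle=c_{j-1}-c_j$, and every weight of $V(\Lambda)$ satisfies $0\leqslant c_j\leqslant\ell$. Thus (D) applies if $c_{j-1}=0<c_j$ or $c_{j-1}<\ell=c_j$. Since $c_{p-1}<\ell$ and $c_r>0$, we conclude that
\begin{equation}\label{strict}
0<c_j<\ell\qquad(p-1\leqslant j\leqslant r).
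\end{equation}
In particular, $\beta_j$ increases strictly up to the first parameter and decreases strictly from the last one. By Row 4, there are at most two distinct parameters. We use the symmetry $j\mapsto-j$ freely.

\emph{Case 1: $\Lambda=a\Lambda_0+b\Lambda_\kappa$ with $a\geqslant b\geqslant1$ and $\kappa\geqslant1$.} Suppose first that $a=b=1$. Then all $c_j$ equal $1$, so $\beta$ is the content of a rectangle with $w$ rows and $w+\kappa$ columns. Row 1 gives $w(w+\kappa)<2\kappa+4$. Hence $w=1$, and Proposition \ref{list}(1) applies.

Suppose next that $a\geqslant2$, and that $\kappa\geqslant2$ or $b\geqslant2$. Row 3 or Row 5 gives $n\leqslant\kappa+2$. By \eqref{strict}, $\beta$ is $\eta$ or $\eta+\alpha_j$ with $0\leqslant j\leqslant\kappa$. If $0<j<\kappa$, then $\langle\Lambda-\beta,h_j\rangle=-2$, and $\Lambda-\beta-\alpha_j$ is conjugate to $\Lambda-\beta+3\alpha_j$, which is not a weight. This is excluded by (D). The other cases are in Proposition \ref{list}(1).

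Finally, let $a\geqslant2$ and $b=\kappa=1$. Row 1 gives $n\leqslant5$, and \eqref{strict} gives $0\leqslant\beta_0-\beta_1\leqslant a-1$. If $p=0$, then $\beta$ is as in Proposition \ref{list}(3). If $p<0$, then $(\beta_{-1},\beta_0,\beta_1)$ is $(1,2,1)$, $(1,3,1)$ or $(1,2,2)$, all other coefficients vanish, and $a\geqslant\beta_0$. This is Proposition \ref{list}(4).

\emph{Case 2: $\Lambda=a\Lambda_0$.} Rows 2 and 5 give $n\leqslant8$, and $n\leqslant7$ if $a\geqslant4$. If $p=r=0$, the block has one simple module. Otherwise we may assume $r\geqslant1$, and we put $m=\beta_r$. If $n=8$, we can choose this end of the support so that $m(r+1)\geqslant3$. Indeed, otherwise $\beta_0\geqslant6$ and $c_0\geqslant5>a$.

In the notation of Lemma \ref{strip}, we therefore have $|\gamma|\leqslant5$. If $m\geqslant2$ and $a-m\geqslant2$, we even have $|\gamma|\leqslant3$. The value of $N$ for the parameters of $\Lambda'$ is $4$ in the latter case, and it is at least $6$ otherwise. So $R^{\Lambda'}(\gamma)$ is $\tau$-tilting finite by induction, and Lemma \ref{strip} applies.
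\end{proof}

\subsection{The case $e<\infty$}
\begin{theorem}\label{finite}
Let $\ell\geqslant3$ and $n<N(Q)$. Then $H_n(Q)$ is $\tau$-tilting finite.
\end{theorem}
\begin{proof}
Let $\beta$ have connected support and $|\beta|<N(Q)$. If the support is an interval, we regard the block as a block for $e=\infty$. Each finite value in the table for that block also occurs in the table for $Q$, so Proposition \ref{linear} applies. It remains to treat a full cycle. Then $|\beta|\geqslant e$, and we look at the parameters on this cycle.

If there is only one, Row 5 gives $|\beta|<2e$. The block is then a type $A$ Hecke block of weight at most one, which is representation-finite \cite{EN}. If there are several and all are equal, Row 2 gives $\beta=\delta$, and we use Proposition \ref{list}(2).

Suppose that two of them are distinct. Rows 1 and 4 force $e=3$ and, after relabeling, $\Lambda=a\Lambda_0+b\Lambda_1$ on the cycle. If $a+b\geqslant3$, Row 2 again gives $\beta=\delta$. If $a=b=1$, a third parameter gives $N(Q)\leqslant2+3$ by Row 5. So $\beta$ is $\delta$ or $\delta+\alpha_j$. The cases $\delta$ and $\delta+\alpha_0$ are in Proposition \ref{list}, and the argument for $\delta+\alpha_1$ is symmetric. For $\delta+\alpha_2$, we have $\langle\Lambda-\beta,h_2\rangle=-2$, and $\Lambda-\beta+3\alpha_2$ is not a weight. So (D) reduces it to $\alpha_0+\alpha_1$, which is Proposition \ref{list}(1).
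\end{proof}

\section{$\tau$-tilting infinite Ariki--Koike algebras}\label{sec-inf}
We take the rows of the table in turn, beginning with the last.

\subsection{Two disjoint sets of parameters}
\begin{proposition}\label{row5}
Suppose that $Q'\sqcup Q''\subseteq Q$ is as in Row 5. Then $H_n(Q)$ is $\tau$-tilting infinite for all $n\geqslant\nu(Q')+\nu(Q'')$.
\end{proposition}
\begin{proof}
By Theorem \ref{sum}(2) and Corollary \ref{extra}, it suffices to find a block of $H_m(Q')$ with at least two simple modules for every $m\geqslant\nu(Q')$.

If $m\geqslant e$, then $H_m(Q')$ has a type $A$ Hecke algebra as a quotient. The block of the partition $(m)$ has positive weight, so it has at least $e-1\geqslant2$ simple modules.

Let $m<e$. If $Q'=\{u,uq^\kappa\}$, take the word $(0,1,\dots,m-1)$ and the word obtained by exchanging $\kappa-1$ and $\kappa$. If $Q'=\{u,u\}$, take $(0^{(2)},w)$ and $(0,w,0)$, where $w=(-1,1,2,\dots,m-3)$. In both cases the two projectives are non-zero by (B). The degree counts of Lemmas \ref{square1} and \ref{square2} show that they are indecomposable and not isomorphic.
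\end{proof}

\subsection{Two parameters in one orbit}
\begin{proposition}\label{row12}
The following algebras are $\tau$-tilting infinite.
\begin{enumerate}
\item[(1)] $H_e(\{u,uq^\kappa\})$, if $4\leqslant e<\infty$ and $0<\kappa<e$.
\item[(2)] $H_{e+1}(\{u,u\})$, if $e<\infty$.
\item[(3)] $H_{2\kappa+4}(\{u,uq^\kappa\})$, if $\kappa\geqslant1$ and $2\kappa+4<e$.
\item[(4)] $H_9(\{u,u\})$, if $e\geqslant9$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume $\kappa\leqslant e/2$. Take the hook of charge $0$ with residues $-1,0,\dots,\kappa-1$, and the row of charge $\kappa$ with residues $\kappa,\dots,e-2$. Among the edges inside these two components, one points backwards around the cycle and $e-3\geqslant1$ point forwards. So Lemma \ref{square1} applies.

(2) Apply Lemma \ref{square2} to the bipartition $((1),(e-1,1))$, with $w=(1,\dots,e-1)$. The word $w'$ is obtained by exchanging the last two letters.

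(3) and (4). Let $\beta$ be the content of the rectangle with $w$ rows and $w+\kappa$ columns, where $w=2$ in (3) and $(w,\kappa)=(3,0)$ in (4). Its support is an interval, so we may assume $e=\infty$.

In characteristic zero, Brundan and Stroppel \cite{BS} identify the basic algebra of this block with a generalized Khovanov arc algebra. It is positively graded, and its vertices are the crossingless diagrams of $w$ cups and $\kappa$ rays on $2w+\kappa$ points. Two diagrams are joined by maps of degree one if gluing them gives $w-1$ circles and $\kappa$ lines running from top to bottom. Take the diagrams whose cups on the first five points are
\[
(12)(34),\qquad(12)(45),\qquad(23)(45),\qquad(14)(23).
\]
Complete them by rays in (3), and by a cup ending at the sixth point in (4). They form a square in the order listed.

In positive characteristic, the block is the reduction of the quiver Hecke algebra over the Witt vectors of $\F$, which is free of finite rank \cite{KK}. The decomposition map preserves characters, and the characters of the simple modules are linearly independent. So it is injective, and Lemma \ref{deform}(2) gives the result.
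\end{proof}

\subsection{Three parameters in one orbit}
\begin{proposition}\label{row34}
The algebra $H_n(Q)$ is $\tau$-tilting infinite in the following cases.
\begin{enumerate}
\item[(1)] $Q\supseteq\{u,u,uq^{\pm\kappa}\}$, with $\kappa\geqslant2$ and $\kappa+3\leqslant n\leqslant e$.
\item[(2)] $Q\supseteq\{u,uq^\iota,uq^\kappa\}$, with $0<\iota<\kappa$ and $\kappa+1\leqslant n<e$.
\item[(3)] $e=3$, $Q\supseteq\{u,uq,uq^2\}$ and $n\in\{3,4\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
All components which we do not mention are empty.

(1) We take the sign $+$, since the other follows by transposing partitions. Use the components $(1)$ and $(\kappa,1)$ of charge $0$, and the row of charge $\kappa$ with residues $\kappa,\dots,n-3$. Let $w=(-1,1,2,\dots,n-3)$, and obtain $w'$ by exchanging $\kappa-1$ and $\kappa$. This multipartition admits $(0^{(2)},w)$ and $(0,w',0)$, so Lemma \ref{square2} applies.

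(2) Apply Lemma \ref{square1} to the three rows with residues $[0,\iota-1]$, $[\iota,\kappa-1]$ and $[\kappa,n-1]$.

(3) For $n=3$, the multipartition $((1),(1),(1))$ admits all six words of content $\delta$. These give the six acyclic orientations of a triangle, and the maps of degree one between them form a hexagon. For $n=4$, the multipartition $((1),(1),(2))$ with charges $0,1,2$ admits $(1,2,0^{(2)})$ and $(0,2,1,0)$. So Lemma \ref{square2} applies.
\end{proof}

\begin{theorem}\label{infinite}
Let $\ell\geqslant3$ and $n\geqslant N(Q)$. Then $H_n(Q)$ is $\tau$-tilting infinite.
\end{theorem}
\begin{proof}
We show that the claim holds as soon as $n$ is at least one of the values in the table. Row 5 is Proposition \ref{row5}.

Rows 1 and 2 use only two of the parameters. They follow from Proposition \ref{row12} and Corollary \ref{extra}, except for the value $2\kappa+4$ when $e=3$. That value is at least $6=2e$, so Row 5 applies.

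Row 3 is Proposition \ref{row34}(1) if $n\leqslant e$, and it follows from Row 2 if $n>e$. Row 4 is Proposition \ref{row34}(2) if $n<e$, and it follows from Row 1 if $n\geqslant e\geqslant4$. If $e=3$, Row 4 is Proposition \ref{row34}(3) for $n\leqslant4$, and it follows from Row 5 for $n\geqslant2+3$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The remaining cases}
Our arguments do not cover $q=\pm1$. They also do not classify the individual blocks when $n\geqslant N(Q)$. However, Theorem \ref{sum} disposes of most of these blocks when $e$ is finite. For $\ell=1$, the following statement is the main theorem of \cite{ALS}.

\begin{corollary}
Let $\ell\geqslant2$ and $e<\infty$. Suppose that a block contains a multipartition from which two rim $e$-hooks can be removed in succession. Then the block is $\tau$-tilting infinite.
\end{corollary}
\begin{proof}
Remove the two hooks, and add one rim $e$-hook to each of the first two components. The content does not change. The level one blocks of these two components have positive weight, so each has at least two simple modules. Apply Theorem \ref{sum}(2) to them, and then Theorem \ref{sum}(1) to add the other components.
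\end{proof}

Thus the classification of blocks is reduced to those in which every multipartition has at most one rim $e$-hook to remove.

\end{document}
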